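\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Plov}{\operatorname{Plov}}
\newcommand{\Id}{\mathrm{Id}}

\title[A short proof of the Lin--Oguiso--Zhang bounds]
{Polynomial log-volume growth: a short proof of the Lin--Oguiso--Zhang bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an automorphism of a compact K\"ahler manifold whose entropy
vanishes. Lin, Oguiso and Zhang bounded its polynomial log-volume growth
$\Plov(f)$ on both sides in terms of the dimension and the largest Jordan block
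of $f^*$ on $H^{1,1}$. We give a short proof of their theorem, working with the
intersection polynomial of Hu and Jiang. The upper bound follows by inverting
the variables, and the lower bound by applying the classical Hodge index theorem
to one plane. As a complement, we recover the optimal lower bound of Hu and
Jiang and prove their conjecture that $\Plov(f)$ never lies strictly between
$(d-1)^2+1$ and $d^2$ in dimension $d$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Automorphisms with vanishing entropy}

Throughout, $X$ is a compact K\"ahler manifold of dimension $d\ge1$, and $f$ is
an automorphism of $X$ with zero topological entropy. By the Gromov--Yomdin
theorem \cite{Gr,Yo}, the action of $f$ on cohomology has spectral radius $1$.
This action preserves the integral lattice, so its eigenvalues are roots of
unity by Kronecker's theorem. Let $k(f)+1$ be the size of the largest Jordan
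block of $f^*$ on $H^{1,1}(X)$. Equivalently, the norm of $(f^n)^*$ on
$H^{1,1}(X)$ grows like $n^{k(f)}$.

\subsection{Bounds for the polynomial log-volume growth}

Given a K\"ahler class $\omega$, put
\[
\Delta_n(f,\omega):=\sum_{i=0}^n(f^i)^*\omega,
\qquad
\Plov(f):=\limsup_{n\to\infty}\frac{\log\Delta_n(f,\omega)^d}{\log n}.
\]
The number $\Delta_n(f,\omega)^d/d!$ is the volume of the graph of
$(f,\dots,f^n)$ in $X^{n+1}$. The invariant $\Plov(f)$, introduced by Cantat and
Paris-Romaskevich \cite{CP}, is called the \emph{polynomial log-volume growth}.
Our purpose is to give a short proof of the following result.

\begin{theorem}[{Lin--Oguiso--Zhang \cite[Theorem 1.2]{LOZ}}]\label{thm-main}
With $X$ and $f$ as above:
\begin{enumerate}
\setcounter{enumi}{-1}
\item $\Plov(f)=d$ exactly when $k(f)=0$.
\item If $k(f)>0$, then
\[
d+2k(f)-2\le\Plov(f)\le k(f)(d-1)+d.
\]
\item If $k(f)>0$ and $d\ge3$, then
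\[
\Plov(f)\le k(f)(d-1)+d-2.
\]
\end{enumerate}
\end{theorem}

The argument gives the stronger upper bound (Proposition~\ref{pro-upper})
\begin{equation}\label{eq-upper}
\Plov(f)\le d+\tfrac12\,k(f)\,d,
\end{equation}
which Hu and Jiang \cite[Theorem 1.1]{HJ1} established for projective varieties.
It also yields the following list, with no prior bound on $k(f)$.

\begin{corollary}[{\cite{AV}, \cite[Corollary 1.3]{LOZ}}]\label{cor-low}
The pair $(k(f),\Plov(f))$ is $(0,2)$ or $(2,4)$ when $d=2$. It is $(0,3)$,
$(2,5)$ or $(4,9)$ when $d=3$.
\end{corollary}

\subsection{Earlier proofs and the present one}

For projective varieties, the upper bound in Theorem~\ref{thm-main}~(1) and the
evenness of $k(f)$ go back to Keeler \cite[Lemmas 6.12 and 6.13]{Ke}. The proof
in \cite{LOZ} rests on quasi-nef sequences and on the dynamical filtrations of
Dinh--Lin--Oguiso--Zhang \cite{DLOZ}. It passes through a series of vanishing
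lemmas and treats $k(f)=2$ and $k(f)\ge4$ separately.

The closest work is that of Hu and Jiang. In \cite{HJ1} they obtain
\eqref{eq-upper} by showing, through a hard Lefschetz theorem for
$\mathfrak{sl}_2$, that certain incidence matrices of restricted partitions have
full rank. In \cite{HJ2} they introduce the \emph{dynamical intersection
polynomial} $P$ and show that $\Plov(f)=d+\deg P$. They then bound $\deg P$ from
below by means of an inductive construction of weakly positive classes
\cite[Theorem 3.2]{HJ1}. In \cite{HJ3} they derive $k(f)\le2d-2$ and
$\Plov(f)\le d^2$ in another way, from Ptolemy and Tur\'an inequalities.

We take from \cite{HJ2} the polynomial $P$ and the Riemann sum argument for the
formula above, which we reproduce in full. Our contribution is the way in which
$\deg P$ is estimated.
\begin{itemize}
\item For the upper bound, we substitute $1/t_i$ for each variable $t_i$ and use
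that a nonzero polynomial cannot vanish to an order larger than its degree.
\item For the lower bound, we use that the form $\alpha\cdot\beta\cdot\omega^{d-2}$
cannot vanish on a plane in $H^{1,1}(X,\R)$.
\end{itemize}
Thus the proof of Theorem~\ref{thm-main} needs no filtration, no induction and
no representation theory, and it uses the Hodge index theorem for a single
K\"ahler class only.

\subsection{The optimal lower bound and a gap}

If the mixed Hodge index theorem is allowed, the same approach gives more. The
next result is not used in the proof of Theorem~\ref{thm-main}.

\begin{theorem}[see \S\ref{sec-leading}]\label{thm-more}
Write $k=k(f)$ and assume $d\ge2$.
\begin{enumerate}
\item We have $k\le2d-2$ and $d+k(k+2)/4\le\Plov(f)\le d^2$.
\item If $k=2d-2$, then $\Plov(f)=d^2$. Otherwise $\Plov(f)\le(d-1)^2+1$, with
equality exactly when $k=2d-4$.
\end{enumerate}
\end{theorem}

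In (1), the bound on $k$ is from \cite{DLOZ}, and the bounds on $\Plov(f)$ are
those of \cite{HJ1,HJ2}. Statement (2) is the Second Gap Principle, formulated
for projective varieties in \cite[Conjecture 1.9]{HJ2} and proved there for
$d\le7$. We know of no earlier proof in general.

\subsection{Projective varieties and GK-dimensions}

Let $f$ instead be an automorphism of a normal projective variety over an
algebraically closed field, acting quasi-unipotently on $N^1(X)_\R$. All our
proofs apply with $N^1(X)_\R$ and ample classes in place of $H^{1,1}(X,\R)$ and
K\"ahler classes; see \cite[\S2]{HJ1} for the Hodge index theorem in that
setting. There $\Plov(f)+1$ is the Gelfand--Kirillov dimension of the twisted
homogeneous coordinate ring defined by $f$ and an ample line bundle
\cite{Ke,LOZ}, so the bounds carry over to that invariant.

\subsection{Organization of the paper}

Section~\ref{sec-degree} expresses $\Plov(f)$ through the degree of $P$.
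Sections~\ref{sec-upper} and~\ref{sec-lower} estimate this degree and complete
the proofs of Theorem~\ref{thm-main} and Corollary~\ref{cor-low}.
Section~\ref{sec-leading} concerns Theorem~\ref{thm-more} only.

\subsection*{Notations and conventions}

Manifolds are connected. We write $V:=H^{1,1}(X,\R)$ and $k:=k(f)$. A product of
$d$ elements of $V$ means their intersection number, which is invariant under
$f^*$. We use two standard facts.
\begin{itemize}
\item[(K)] The K\"ahler classes form an open convex cone in $V$, preserved by
all automorphisms, and any product of $d$ of them is positive.
\item[(H)] (Hodge index theorem \cite[\S6.3]{Vo}.) Let $d\ge2$ and let $\omega$
be a K\"ahler class. If $\alpha\in V$ is nonzero and
$\alpha\cdot\omega^{d-1}=0$, then $\alpha^2\cdot\omega^{d-2}<0$.
\end{itemize}
For a polynomial $Q\in\R[t_1,\dots,t_e]$, the total degree is denoted by
$\deg Q$. We call $Q$ \emph{translation invariant} if
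$Q(t_1+c,\dots,t_e+c)=Q(t_1,\dots,t_e)$ for all $c\in\R$.

\section{Polynomial log-volume growth as a degree}\label{sec-degree}

\subsection{Two reductions}

We begin with the usual normalizations (compare \cite[\S2.1]{LOZ}). By (K), we
have $(\alpha+\beta)^d\ge\alpha^d$ for K\"ahler classes $\alpha,\beta$. If
$\omega$ and $\omega'$ are K\"ahler, then so is $C\omega-\omega'$ for large $C$,
whence $C^d\Delta_n(f,\omega)^d\ge\Delta_n(f,\omega')^d$ for all $n$. So
$\Plov(f)$ does not depend on $\omega$.

Likewise $\Delta_n(f,\omega)^d$ increases with $n$, so the upper limit defining
$\Plov(f)$ can be computed along any arithmetic progression. For $r\ge1$, the
identity
\[
\Delta_{rn+r-1}(f,\omega)=\Delta_n\bigl(f^r,\Delta_{r-1}(f,\omega)\bigr)
\]
then gives $\Plov(f^r)=\Plov(f)$. Also $k(f^r)=k(f)$.

We may therefore assume from now on that $f^*=\Id+N$ on $V$, with $N^{k+1}=0$
and $N^k\ne0$. As the K\"ahler cone is open, we can fix a K\"ahler class
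$\omega$ with $N^k\omega\neq0$.

\subsection{The intersection polynomial}

Define $\omega(t)$ and $v_0,\dots,v_k\in V$ by
\[
\omega(t):=\sum_{j=0}^k\binom tjN^j\omega=\sum_{j=0}^kt^jv_j .
\]
For every $n\in\Z$, the class $\omega(n)=(f^n)^*\omega$ is K\"ahler. The classes
$\omega,N\omega,\dots,N^k\omega$ form a Jordan chain, and the $v_j$ are obtained
from them by an invertible triangular matrix. Hence \emph{$v_0,\dots,v_k$ are
linearly independent}.

Following \cite{HJ2}, set
\[
P(t_1,\dots,t_d):=\omega(t_1)\cdots\omega(t_d),\qquad m:=\deg P.
\]
By (K), the polynomial $P$ is positive on $\Z^d$.

\begin{proposition}[Hu--Jiang]\label{pro-degree}
The integer $m$ is even, and $\Plov(f)=d+m$.
\end{proposition}

\begin{proof}
Let $H\ne0$ be the homogeneous part of $P$ of degree $m$. For $x\in\Z^d$ we have
$H(x)=\lim_{n\to\infty}P(nx)/n^m\ge0$. By homogeneity and continuity, $H\ge0$ on
$\R^d$. So $m$ is even and $\int_{[0,1]^d}H>0$. Expanding the $d$-th power gives
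a Riemann sum:
\[
\frac{\Delta_n(f,\omega)^d}{n^{d+m}}
=\frac1{n^{d+m}}\sum_{x\in\{0,\dots,n\}^d}P(x)
=\frac1{n^d}\sum_{x\in\{0,\dots,n\}^d}H(x/n)+O(1/n)
\longrightarrow\int_{[0,1]^d}H .
\]
Thus $\Plov(f)=d+m$.
\end{proof}

\section{The upper bound: first half of the proof of
Theorem~\ref{thm-main}}\label{sec-upper}

\begin{proposition}\label{pro-upper}
We have $m\le kd/2$.
\end{proposition}

This is a special case of the next lemma. For symmetric polynomials, the lemma
amounts to the classical bound on the weight of a semi-invariant of a binary
form, and the inversion in its proof corresponds to exchanging the two variables
of the form. See \cite{KR} for that theory, which we do not use.

\begin{lemma}\label{lem-inversion}
Let $Q\in\R[t_1,\dots,t_e]$ be nonzero, translation invariant, and of degree at
most $\ell$ in each variable. Then $\deg Q\le\ell e/2$.
\end{lemma}

\begin{proof}
Let $\mu=\deg Q$. Taking the terms of degree $\mu$ in $(t,c)$ in the identity
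$Q(t_1+c,\dots,t_e+c)=Q(t)$, we may assume that $Q$ is homogeneous. Then
\[
Q^\vee(t):=(t_1\cdots t_e)^\ell\,Q(1/t_1,\dots,1/t_e)
\]
is a nonzero polynomial of degree $\ell e-\mu$. By translation invariance,
\[
Q^\vee(t)=(t_1\cdots t_e)^\ell\,Q(1/t_1-1,\dots,1/t_e-1).
\]
Since $Q$ is homogeneous of degree $\mu$, the right-hand side vanishes to order
at least $\mu$ at $(1,\dots,1)$. The order of vanishing of a nonzero polynomial
is at most its degree, so $\mu\le\ell e-\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-upper}]
The polynomial $P$ has degree at most $k$ in each variable. Since $f^*$
preserves intersection numbers, the identity $P(t_1+c,\dots,t_d+c)=P(t)$ holds
for all integers $t_1,\dots,t_d,c$, and therefore identically. So
Lemma~\ref{lem-inversion} applies.
\end{proof}

\section{The lower bound: conclusion of the proofs of Theorem~\ref{thm-main}
and Corollary~\ref{cor-low}}\label{sec-lower}

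As in \cite[\S5]{LOZ}, we let only two of the $d$ factors vary.

\begin{proposition}\label{pro-lower}
If $k>0$, then $d\ge2$, the integer $k$ is even, and $m\ge2k-2$.
\end{proposition}

\begin{proof}
The classes $v_{k-1}$ and $v_k$ span a plane in $V$. In particular $X$ is not a
curve, and we can put $q(\alpha,\beta):=\alpha\cdot\beta\cdot\omega^{d-2}$. The
plane contains a class $\alpha\ne0$ with $q(\alpha,\omega)=0$, and
$q(\alpha,\alpha)<0$ by (H). Hence $q(v_i,v_j)\ne0$ for some
$i,j\in\{k-1,k\}$. This number is the coefficient of $s^it^j$ in
\[
P(s,t,0,\dots,0)=q\bigl(\omega(s),\omega(t)\bigr),
\]
so $m\ge i+j\ge2k-2$.

Next, $v_k=\lim_{n\to\infty}\omega(n)/n^k$ is a limit of K\"ahler classes, so
$q(v_k,v_k)\ge0$. By (H), this forces $q(v_k,\omega)\ne0$. Therefore
$P(t,0,\dots,0)=q(\omega(t),\omega)$ has degree exactly $k$. It is positive on
$\Z$, so $k$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
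Recall that $\Plov(f)=d+m$ with $m$ even. If $k=0$, then $P$ is constant and
$m=0$. If $k>0$, then Propositions~\ref{pro-upper} and~\ref{pro-lower} give
\begin{equation}\label{eq-chain}
0<2k-2\le m\le kd/2\le k(d-1).
\end{equation}
This proves (0) and (1). When $d\ge3$, the last inequality is strict. Both $m$
and $k(d-1)$ are even, so $m\le k(d-1)-2$, which is (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-low}]
We may assume $k>0$. The only solution of \eqref{eq-chain} in even integers is
$(k,m)=(2,2)$ when $d=2$. When $d=3$, the solutions are $(2,2)$ and $(4,6)$.
\end{proof}

\section{Leading coefficients: Proof of Theorem~\ref{thm-more}}
\label{sec-leading}

In this section $d\ge2$, and we use the mixed Hodge index theorem
\cite{Gr2,DN}: for K\"ahler classes $\eta_1,\dots,\eta_{d-2}$, the form
$\alpha\cdot\beta\cdot\eta_1\cdots\eta_{d-2}$ on $V$ has exactly one positive
eigenvalue.

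Call a nonzero polynomial $Q\in\R[t_1,\dots,t_e]$, with $e\ge1$,
\emph{admissible} if:
\begin{itemize}
\item[(a)] $Q$ is symmetric and translation invariant;
\item[(b)] $Q\ge0$ on $\Z^e$;
\item[(c)] when $e\ge2$, for each $u\in\Z^{e-2}$ the symmetric matrix $(b_{ij})$
defined by $Q(s,t,u)=\sum b_{ij}s^it^j$ has at most one positive eigenvalue.
\end{itemize}
Write $\ell(Q)$ for the degree of $Q$ in any one variable. It is even by (b),
and it is zero by (a) if $e=1$. The polynomial $P$ is admissible, since in that
case $b_{ij}=v_i\cdot v_j\cdot\omega(u_1)\cdots\omega(u_{d-2})$. The proof of
Proposition~\ref{pro-lower} shows that $\ell(P)=k$.

Part (2) of the next lemma is a polynomial counterpart of the inductive step in
\cite[Theorem 3.2]{HJ1} and of \cite[Theorem 1.3]{DLOZ}. Part (3) rests on a
form of the reverse Khovanskii--Teissier inequality, which goes back to Xiao
\cite{Xi}; compare \cite[\S2]{HJ3}.

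\begin{lemma}\label{lem-leading}
Let $Q$ be admissible with $e\ge2$. Put $\ell=\ell(Q)$ and write
$Q=t_1^\ell A+t_1^{\ell-1}B+\cdots$ with $A,B\in\R[t_2,\dots,t_e]$. Then:
\begin{enumerate}
\item $A$ is admissible;
\item $\ell(A)$ is $\ell$ or $\ell-2$;
\item $\deg Q=\ell+\deg A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\ell>0$. With $D=\partial_2+\dots+\partial_e$, translation
invariance reads $(\partial_1+D)Q=0$. Hence
\begin{equation}\label{eq-D}
DA=0,\qquad DB=-\ell A.
\end{equation}
So $A$ satisfies (a). Conditions (b) and (c) pass to the coefficientwise limit
$A=\lim_{n\to\infty}Q(n,\cdot)/n^\ell$. This proves (1). For $u\in\Z^{e-2}$, let
$b$ denote the bilinear form on $\R^{\ell+1}$ with the matrix
$(b_{ij})_{0\le i,j\le\ell}$ of (c).

\smallskip
(2) Since $\ell(A)\le\ell$ and both are even, we must exclude $\ell(A)<\ell-2$.
Assume this, and fix $u$. Then $b_{\ell j}=0$ for $j\ge\ell-2$. Thus
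$Q(t,t,u)=b_{\ell-1,\ell-1}t^{2\ell-2}+O(t^{2\ell-3})$, and
$b_{\ell-1,\ell-1}\ge0$ by (b). So $b$ is positive semidefinite on the plane
spanned by the last two basis vectors. By (c), the quotient
$\R^{\ell+1}/\ker b$ has a negative definite subspace of codimension at most
one, so this plane meets $\ker b$ nontrivially.

The last two rows of $(b_{ij})$ are therefore linearly dependent. They list the
coefficients of $B(t,u)$ and $A(t,u)$ as polynomials in $t$. As $u\in\Z^{e-2}$
was arbitrary, we get $A\,\partial_2B-B\,\partial_2A=0$ identically. By
symmetry, the same holds for $\partial_3,\dots,\partial_e$. Summing and using
\eqref{eq-D}, we find $\ell A^2=0$, a contradiction.

\smallskip
(3) We first note that if $b$ is nonnegative on all pairs taken from $x,y,z$,
repetitions allowed, then
\begin{equation}\label{eq-rKT}
b(x,x)\,b(y,z)\le2\,b(x,y)\,b(x,z).
\end{equation}
Indeed, we may assume $b(x,x)=1$. Then $-b$ is positive semidefinite on
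$x^\perp$. The projections $y',z'$ of $y,z$ to $x^\perp$ satisfy
$-b(y',y')\le b(x,y)^2$ and $-b(z',z')\le b(x,z)^2$. Now apply the
Cauchy--Schwarz inequality to the last term of
$b(y,z)=b(x,y)b(x,z)+b(y',z')$.

Put $p(t)=(1,t,\dots,t^\ell)$. For integers $r,r',s$, take $x=p(r)+p(r')$,
$y=\lim_{n\to\infty}p(n)/n^\ell$ and $z=p(s)$. By (b), inequality \eqref{eq-rKT}
applies and $b(x,x)\ge2Q(r,r',u)$. Hence, at all integer points,
\begin{equation}\label{eq-exchange}
0\le Q(r,r',u)\,A(s,u)
\le\bigl(A(r,u)+A(r',u)\bigr)\bigl(Q(r,s,u)+Q(r',s,u)\bigr).
\end{equation}
If nonzero polynomials satisfy $0\le F\le G$ at all integer points, then the
degree of $F$ in any set $S$ of variables is at most that of $G$. To see this,
choose an integer point where the part of $F$ of top degree in $S$ is nonzero,
multiply its $S$-coordinates by $n$, and let $n\to\infty$.

Let $\delta_i$ and $a_i$ be the degrees of $Q$ and $A$ in any $i$ of their
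variables. Taking $S=\{r,r',u_1,\dots,u_{i-1}\}$ in \eqref{eq-exchange} gives
\[
\delta_{i+1}+a_{i-1}\le a_i+\delta_i\qquad(1\le i\le e-1).
\]
Summing over $i$, we obtain
$\deg Q-\deg A=\delta_e-a_{e-1}\le\delta_1-a_0=\ell$. The opposite inequality is
clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-more}]
Set $P_1=P$, and let $P_{i+1}\in\R[t_{i+1},\dots,t_d]$ be the leading
coefficient of $P_i$ with respect to $t_i$. By Lemma~\ref{lem-leading}, each
$P_i$ is admissible, and the integers $k_i:=\ell(P_i)$ satisfy
\[
k_1=k,\qquad k_d=0,\qquad k_i-k_{i+1}\in\{0,2\},\qquad
\deg P_i=k_i+\dots+k_d .
\]
Thus each of $k,k-2,\dots,0$ occurs among $k_1,\dots,k_d$. It follows that
$k\le2d-2$ and $m\ge k(k+2)/4$. Together with \eqref{eq-upper}, this proves (1)
and the case $k=2d-2$ of (2). If $k\le2d-6$, then \eqref{eq-upper} gives
$\Plov(f)\le d(d-2)<(d-1)^2+1$.

Finally let $k=2d-4$. Exactly one value is then repeated, say
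$k_i=k_{i+1}=2j$. The polynomial $P_i$ has $j+2$ variables, degree $2j$ in each,
and total degree $2j+j(j+1)=j(j+3)$. Lemma~\ref{lem-inversion} gives
$j(j+3)\le j(j+2)$, so $j=0$. Hence $m=(d-1)(d-2)$ and
$\Plov(f)=(d-1)^2+1$.
\end{proof}

\begin{thebibliography}{DLOZ}

\bibitem[AV]{AV}
M.~Artin and M.~Van den Bergh,
\emph{Twisted homogeneous coordinate rings},
J. Algebra \textbf{133} (1990), 249--271.

\bibitem[CP]{CP}
S.~Cantat and O.~Paris-Romaskevich,
\emph{Automorphisms of compact K\"ahler manifolds with slow dynamics},
Trans. Amer. Math. Soc. \textbf{374} (2021), 1351--1389.

\bibitem[DLOZ]{DLOZ}
T.-C.~Dinh, H.-Y.~Lin, K.~Oguiso and D.-Q.~Zhang,
\emph{Zero entropy automorphisms of compact K\"ahler manifolds and dynamical
filtrations},
Geom. Funct. Anal. \textbf{32} (2022), 568--594.

\bibitem[DN]{DN}
T.-C.~Dinh and V.-A.~Nguy\^en,
\emph{The mixed Hodge--Riemann bilinear relations for compact K\"ahler
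manifolds},
Geom. Funct. Anal. \textbf{16} (2006), 838--849.

\bibitem[Gr1]{Gr}
M.~Gromov,
\emph{On the entropy of holomorphic maps},
Enseign. Math. (2) \textbf{49} (2003), 217--235.

\bibitem[Gr2]{Gr2}
M.~Gromov,
\emph{Convex sets and K\"ahler manifolds},
in: Advances in differential geometry and topology, World Scientific, 1990,
1--38.

\bibitem[HJ1]{HJ1}
F.~Hu and C.~Jiang,
\emph{An upper bound for polynomial volume growth of automorphisms of zero
entropy},
to appear in Peking Math. J., arXiv:2408.15804.

\bibitem[HJ2]{HJ2}
F.~Hu and C.~Jiang,
\emph{A lower bound for polynomial volume growth of automorphisms of zero
entropy},
arXiv:2604.21398.

\bibitem[HJ3]{HJ3}
F.~Hu and C.~Jiang,
\emph{Uniform Tur\'an estimates and sharp bounds for degree and mixed orbit
growth},
arXiv:2609.29877.

\bibitem[Ke]{Ke}
D.~S.~Keeler,
\emph{Criteria for $\sigma$-ampleness},
J. Amer. Math. Soc. \textbf{13} (2000), 517--532.

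\bibitem[KR]{KR}
J.~P.~S.~Kung and G.-C.~Rota,
\emph{The invariant theory of binary forms},
Bull. Amer. Math. Soc. (N.S.) \textbf{10} (1984), 27--85.

\bibitem[LOZ]{LOZ}
H.-Y.~Lin, K.~Oguiso and D.-Q.~Zhang,
\emph{Polynomial log-volume growth and the GK-dimensions of twisted homogeneous
coordinate rings},
J. Noncommut. Geom. (2025), arXiv:2104.03423.

\bibitem[Vo]{Vo}
C.~Voisin,
\emph{Hodge theory and complex algebraic geometry I},
Cambridge University Press, 2002.

\bibitem[Xi]{Xi}
J.~Xiao,
\emph{Weak transcendental holomorphic Morse inequalities on compact K\"ahler
manifolds},
Ann. Inst. Fourier \textbf{65} (2015), 1367--1379.

\bibitem[Yo]{Yo}
Y.~Yomdin,
\emph{Volume growth and entropy},
Israel J. Math. \textbf{57} (1987), 285--300.

\end{thebibliography}

\end{document}
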